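\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\tw}{tw}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\let\leq\leqslant
\let\geq\geqslant
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}

\title[Short proofs of two blow-up theorems]{Short proofs of the blow-up theorems for graphs excluding a tree or an apex-tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a tree with $t\geq 3$ vertices, radius $h$ and maximum degree $d$, and let $T^+$ be $T$ plus a universal vertex. Claus, Joret, and Rambaud (2026) proved that every $T$-minor-free graph is contained in $H\boxtimes K_{t-2}$ for some $H$ of pathwidth at most $2h-1$, and that every $T^+$-minor-free graph is contained in $H\boxtimes K_{(2t-1)d}$ for some $H$ of treewidth at most $4h-1$.

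We give short proofs of both theorems, assuming nothing but Menger's Theorem. The two proofs share one lemma on monotone families of vertex sets and one layering lemma. In the second theorem, the order of the complete graph drops to $td$.
\end{abstract}

\maketitle

\section{Introduction}

Excluding a tree as a minor bounds the pathwidth, as Robertson and Seymour~\cite{RS83} proved in the first of their \emph{Graph Minors} papers. For a tree on $t\geq 2$ vertices, the optimal bound is $t-2$. It is due to Bienstock, Robertson, Seymour, and Thomas~\cite{BRST}, and shorter proofs were found by Diestel~\cite{Diestel} and Seymour~\cite{Seymour}.

Dujmovi\'c, Hickingbotham, Joret, Micek, Morin, and Wood~\cite{DHJMMW} discovered that, once vertices may be blown up into cliques, it is the radius of the tree that matters. If $T$ has $t$ vertices, radius $h$ and maximum degree $d$, then they place every $T$-minor-free graph inside $H\boxtimes K_{(d+h-2)(t-1)}$ for some $H$ with $\pw(H)\leq 2h-1$. They also show that $2h-1$ cannot be lowered in general. The clique size was then reduced as follows.

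\begin{restatable}[Claus, Joret, and Rambaud~\cite{CJR}]{theorem}{thmtree}\label{thm:tree}
Let $T$ be a tree with $t\geq 3$ vertices and radius $h$. Every $T$-minor-free graph is contained in $H\boxtimes K_{t-2}$ for some graph $H$ with $\pw(H)\leq 2h-1$.
\end{restatable}

There is a parallel line of results for the apex-tree $T^+$, obtained from $T$ by adding a universal vertex. Graphs with no $T^+$ minor have treewidth $O(t)$ by a theorem of Leaf and Seymour~\cite{LS}, and Liu and Yoo~\cite{LY} obtained the optimal bound $t-1$. A result of Dujmovi\'c et al.~\cite{Grid} implies that these graphs are contained in bounded blow-ups of graphs of treewidth $2^{O(h)}$. Claus, Joret, and Rambaud~\cite{CJR} made this dependence linear: they proved the next theorem with $(2t-1)d$ in place of $td$.

\begin{restatable}{theorem}{thmapex}\label{thm:apex}
Let $T$ be a tree with $t\geq 2$ vertices, radius $h$ and maximum degree $d$. Every $T^+$-minor-free graph is contained in $H\boxtimes K_{td}$ for some graph $H$ with $\tw(H)\leq 4h-1$.
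\end{restatable}

Very recently, Deng, Liu, and Wu~\cite[Theorem~1.3]{DLW} proved a general result which, together with~\cite{LY}, gives the optimal bound $\tw(H)\leq 2h$ here, but with clique size $2^{h^2+2h}(d+6)t$. Neither statement implies the other.

Our purpose is to give simple and self-contained proofs of Theorems~\ref{thm:tree} and~\ref{thm:apex}. The proof of Theorem~\ref{thm:tree} in~\cite{CJR} combines a contraction lemma extracted from~\cite{DHJMMW}, a rooted statement extracted from Diestel's proof~\cite{Diestel}, and an adaptation of the Erd\H{o}s--P\'osa argument of Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM}. The apex-tree case needs a second set of lemmas, built on a variant of a theorem of Hodor, La, Micek, and Rambaud~\cite{HLMR}. In both cases, small hitting sets are found by first obtaining a path-decomposition and then scanning its bags.

We find the hitting sets directly. The tool is Lemma~\ref{lem:key}, which runs the tree-growing argument of Diestel~\cite{Diestel}, Leaf and Seymour~\cite{LS}, and Seymour~\cite{Seymour} on an arbitrary family of vertex sets closed under supersets. In this form the argument has no path-decomposition or bramble to maintain, and two choices of the family give the two hitting lemmas we need in a few lines each. We keep the strategy of~\cite{DHJMMW,CJR} of inducting on the height of the tree. However, their contraction lemmas, second induction parameter and separate treatment of stars are replaced by a single variant of breadth-first search, Lemma~\ref{lem:layers}. The final gluing step for Theorem~\ref{thm:apex} follows~\cite{CJR,HLMR}.

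Section~\ref{sec:prelim} fixes the terminology. Sections~\ref{sec:tree} and~\ref{sec:apex} contain the proofs of Theorems~\ref{thm:tree} and~\ref{thm:apex}, respectively, and Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A graph is \emph{contained} in another if it is isomorphic to a subgraph of it. For $C\subseteq V(G)$, we write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$. A vertex set is \emph{connected} if it is nonempty and induces a connected subgraph, and components are viewed as vertex sets. We often use the fact that a connected set that meets $C$ and avoids $N(C)$ is a subset of $C$. A set \emph{hits} a family of sets if it meets every member.

An \emph{$F$-model} in $G$ assigns pairwise disjoint connected \emph{branch sets} to the vertices of a graph $F$, so that adjacent vertices receive sets joined by an edge. Such a model exists exactly when $F$ is a minor of $G$. The model is \emph{$S$-rooted} if every branch set meets $S$. When $F$ is a rooted tree, the model \emph{starts in} $R$ if the branch set of the root meets $R$, and \emph{starts at} $v$ if that branch set contains $v$. The \emph{height} of a rooted tree is the largest distance from the root to a vertex.

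A \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices of $G$ to each node of a tree, so that every edge lies in some bag and the bags containing any given vertex form a nonempty subtree. It is a \emph{path-decomposition} if the tree is a path. We have $\tw(G)\leq k-1$ (respectively, $\pw(G)\leq k-1$) if $G$ has a tree-decomposition (respectively, path-decomposition) with bags of size at most $k$.

The \emph{width} of a partition $\cP$ of $V(G)$ is the largest size of a part. The \emph{quotient} $G/\cP$ has the parts as vertices, two of them being adjacent if an edge of $G$ joins them. The graph $H\boxtimes K_c$ arises from $H$ by replacing vertices with copies of $K_c$ and edges with complete bipartite graphs. Thus, if $\cP$ has width at most $c$, then $G$ is contained in $(G/\cP)\boxtimes K_c$.

An \emph{$A$--$B$ path} is a path whose first vertex is its only vertex in $A$, and whose last vertex is its only vertex in $B$.

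\begin{theorem}[Menger's Theorem]
Let $A,B\subseteq V(G)$ and $k\geq 0$. Either $G$ has $k+1$ pairwise disjoint $A$--$B$ paths, or some set of at most $k$ vertices meets every $A$--$B$ path.
\end{theorem}

\section{Excluding a tree}\label{sec:tree}

Recall the statement to be proved.

\thmtree*

We begin with the layering lemma. For a family $\cB$ of connected sets of $G$ and a set $U\subseteq V(G)$, let $\cB_U$ consist of the members of $\cB$ that avoid $U$ and meet $N(U)$.

\begin{lemma}\label{lem:layers}
Let $G$ be a connected graph, let $r\in V(G)$, let $c\geq 1$, and let $\cB$ be a family of connected sets. Suppose that $\cB_U$ can be hit with at most $c$ vertices for every connected set $U$ containing $r$. Then $V(G)$ is the disjoint union of possibly empty sets $X_0,D_1,X_1,\dots,D_m,X_m$, with $m\geq 1$, such that
\begin{enumerate}
\item every $X_i$ has size at most $c$;
\item every edge of $G$ lies in $X_{i-1}\cup D_i\cup X_i$ for some $i$; and
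\item no component of any $G[D_i]$ belongs to $\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_0:=X_0:=\{r\}$. Given a connected set $U_{i-1}$ containing $r$, choose a set $Z\subseteq V(G)\setminus U_{i-1}$ of at most $c$ vertices hitting $\cB_{U_{i-1}}$. Let $A$ be the component of $G-Z$ containing $U_{i-1}$, and put
\[
D_i:=A\setminus U_{i-1},\qquad X_i:=N(A),\qquad U_i:=A\cup X_i.
\]
Then $U_i$ is connected and contains $U_{i-1}\cup N(U_{i-1})$, so we eventually reach $U_m=V(G)$.

Property (i) holds as $X_i\subseteq Z$. Property (ii) holds because $U_i\setminus U_{i-1}=D_i\cup X_i$, and the only vertices of $U_{i-1}$ with a neighbor outside $U_{i-1}$ are in $X_{i-1}$. Finally, each component of $G[D_i]$ meets $N(U_{i-1})$, since $A$ is connected, and it avoids both $U_{i-1}$ and $Z$. This gives~(iii).
\end{proof}

The hitting sets are supplied by the next lemma, a rooted form of the Erd\H{o}s--P\'osa theorem of~\cite{DJMM}. A similar rooted form is used in~\cite{CJR}.

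\begin{lemma}\label{lem:hit-tree}
Let $T_1,\dots,T_p$ be rooted trees, where $p\geq 1$. Let $G$ be a graph, let $R\subseteq V(G)$, and let $\cB$ be a family of connected sets such that $G[B]$ has a $T_j$-model starting in $R$ for all $B\in\cB$ and all $j$. Then either $G$ has pairwise disjoint models of $T_1,\dots,T_p$, all starting in $R$, or $\cB$ can be hit with at most $\sum_{j<p}|V(T_j)|$ vertices.
\end{lemma}

We postpone its proof and first deduce the following statement. Theorem~\ref{thm:tree} follows from it by rooting $T$ at a center, setting $c=t-2$, and treating each component of the graph separately.

\begin{lemma}\label{lem:tree}
Let $c\geq 1$, and let $T$ be a rooted tree with height at most $h$ and at most $c+2$ vertices. Let $G$ be a connected graph with a vertex $r$ at which no $T$-model starts. Then $V(G)$ has a partition $\cP$ of width at most $c$ such that $G/\cP$ has a path-decomposition with bags of size at most $2h$.
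\end{lemma}

\begin{proof}[Proof, assuming Lemma~\ref{lem:hit-tree}]
We use induction on $h$. Since $\{r\}$ is not a model of $T$, the root of $T$ has a child; in particular, the case $h=0$ is vacuous. Let $T_1,\dots,T_p$ be the subtrees rooted at the children of the root. Let $\cB$ be the family of connected sets $B$ such that $G[B]$ has a $T_j$-model starting at $v$, for every $j$ and every $v\in B$.

Let $U$ be a connected set containing $r$. In $G-U$ there are no pairwise disjoint models of $T_1,\dots,T_p$ starting in $N(U)$, as together with $U$ they would form a $T$-model starting at $r$. By Lemma~\ref{lem:hit-tree}, applied to $G-U$ with $R=N(U)$, we can hit $\cB_U$ with at most $|V(T)|-1-|V(T_p)|\leq c$ vertices. So Lemma~\ref{lem:layers} provides sets $X_0,D_1,X_1,\dots,D_m,X_m$.

A component $B$ of $G[D_i]$ is not in $\cB$. Hence, by induction, it has a partition $\cP_B$ of width at most $c$ such that $G[B]/\cP_B$ has a path-decomposition with bags of size at most $2h-2$. Let $\cP$ consist of the sets $X_i$ and the parts of all the $\cP_B$. For $i=1,\dots,m$ in turn, list the bag $\{X_{i-1},X_i\}$, followed by the path-decompositions for the components of $G[D_i]$, one after another, with $X_{i-1}$ and $X_i$ added to each of their bags. (Empty sets $X_i$ are omitted throughout.) Every part appears in consecutive bags, every edge of $G/\cP$ lies in a bag by Lemma~\ref{lem:layers}(ii), and all bags have size at most $2h$.
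\end{proof}

We now come to the main tool. A family $\cC$ of subsets of $V(G)$ is \emph{monotone} if it is closed under supersets, $V(G)\in\cC$, and $\emptyset\notin\cC$. A set is \emph{$k$-tight} if it is inclusion-wise minimal among the sets $C\in\cC$ with $|N(C)|\leq k$.

\begin{lemma}\label{lem:key}
Let $\cC$ be a monotone family in a graph $G$, let $R\subseteq V(G)$ meet every component of $G$, and let $T$ be a rooted tree on $t$ vertices. Then at least one of the following holds:
\begin{enumerate}
\item there are $C\in\cC$ and $v\in C$ with $|N(C)|<t$ and $C\setminus\{v\}\notin\cC$;
\item there is a $t$-tight set $C$ such that $G-C$ has an $N(C)$-rooted $T$-model starting in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails. List the vertices of $T$ as $x_1,\dots,x_t$, with parents before their children. For $k=0,\dots,t$, we find a $k$-tight set $C$ and an $N(C)$-rooted model of $T[\{x_1,\dots,x_k\}]$ in $G-C$, starting in $R$ if $k\geq1$. For $k=0$, any $0$-tight set will do, and one exists since $V(G)\in\cC$.

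Suppose that we have $C$ and the model for some $k<t$. If $k=0$, then $C$ is a nonempty union of components of $G$, and we choose $v\in C\cap R$. Otherwise, we choose $v\in C$ with a neighbor in the branch set of the parent of $x_{k+1}$. Let $\{v\}$ be the branch set of $x_{k+1}$, and put
\[
C^-:=C\setminus\{v\},\qquad Z:=N(C)\cup\{v\}.
\]
The $k+1$ branch sets avoid $C^-$, and $Z$ consists of one vertex from each of them, as $|N(C)|\leq k$. Since (i) fails, $C^-\in\cC$. Since $N(C^-)\subseteq Z$, there is a $(k+1)$-tight set $C'\subseteq C^-$.

Assume that some set $Y\subseteq V(G)\setminus C'$ of at most $k$ vertices meets every $Z$--$N(C')$ path in $G-C'$. The components of $G-Y$ that meet $C'$ then avoid $Z$, so they lie in $C^-$. Their union contains $C'$, hence belongs to $\cC$, and its neighborhood is contained in $Y$. This is impossible, as $C$ is $k$-tight.

By Menger's Theorem, $G-C'$ therefore has $k+1$ disjoint $Z$--$N(C')$ paths. Each of them lies in $C^-$ except for its first vertex, because $N(C')\subseteq C^-\cup Z$ and $N(C^-)\subseteq Z$. Adding each path to the branch set containing its first vertex gives the required $N(C')$-rooted model in $G-C'$.
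\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hit-tree}]
We use induction on $p$. If $\cB$ is empty, then the second outcome holds. Otherwise, if $p=1$, then the first one holds. So let $\cB\neq\emptyset$ and $p\geq 2$. Components of $G$ that avoid $R$ contain no member of $\cB$, and we may delete them.

Let $\cC$ be the family of sets $C$ such that $G-C$ has no $T_1$-model starting in $R$. This family is monotone, and its definition rules out outcome (ii) of Lemma~\ref{lem:key} for $T_1$. Take $C$ and $v$ as in outcome (i), and let $C^-:=C\setminus\{v\}$ and $Z:=N(C)\cup\{v\}$. Then $|Z|\leq|V(T_1)|$, and $G-C^-$ has a $T_1$-model starting in $R$.

Every member of $\cB$ meets $C$, so the members that avoid $Z$ lie in $C^-$. Apply induction to these members, the graph $G[C^-]$, the set $R\cap C^-$, and the trees $T_2,\dots,T_p$. If we obtain disjoint models, we add the $T_1$-model to them. If we obtain a hitting set, we add $Z$ to it.
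\end{proof}

The proof of Theorem~\ref{thm:tree} is now complete.

\section{Excluding an apex-tree}\label{sec:apex}

Throughout this section, $T$ is a tree with $t\geq 2$ vertices, radius $h$ and maximum degree $d$, rooted at a center. Thus $T$ has height $h\geq 1$, and each vertex has at most $d$ children.

First we need a substitute for Lemma~\ref{lem:hit-tree}. The one below can also be obtained from the treewidth bound of~\cite{LY} and statement (8.7) in~\cite{RS86}, but Lemma~\ref{lem:key} gives it at once.

\begin{lemma}\label{lem:hit-apex}
Let $G$ be $T^+$-minor-free, let $q\geq 0$, and let $\cB$ be a family of connected sets with no $q+1$ pairwise disjoint members. Then $\cB$ can be hit with at most $tq$ vertices.
\end{lemma}

\begin{proof}
We use induction on $q$. We may assume that $\cB\neq\emptyset$, and so $q\geq 1$. Apply Lemma~\ref{lem:key}, with $R=V(G)$, to the monotone family of sets that contain a member of $\cB$. Every $t$-tight set $C$ is connected, since some component $B$ of $G[C]$ contains a member of $\cB$, and $N(B)\subseteq N(C)$. Outcome (ii) would thus give a $T^+$-model, with $C$ representing the universal vertex.

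So take $C$ and $v$ as in outcome (i), and let $Z:=N(C)\cup\{v\}$; note that $|Z|\leq t$. The members of $\cB$ that avoid $Z$ also avoid $C$, since none of them lies in $C\setminus\{v\}$. As $C$ contains a member of $\cB$, no $q$ of them are pairwise disjoint. Hit them with at most $t(q-1)$ vertices by induction, and add $Z$.
\end{proof}

Next we prove an analogue of Lemma~\ref{lem:tree} for $S$-rooted models, using the partition-path-decompositions of~\cite{CJR} under a shorter name. A family of sets \emph{covers} the subsets of its union. For $S\subseteq V(G)$, a \emph{$k$-decomposition of $(G,S)$} consists of
\begin{itemize}[noitemsep]
\item a set $W$ with $S\subseteq W\subseteq V(G)$,
\item a partition $\cP$ of $W$ of width at most $td$, and
\item a path-decomposition of $G[W]/\cP$ with bags of size at most $k$,
\end{itemize}
such that, for every component $L$ of $G-W$, some bag covers $N(L)$.

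\begin{lemma}\label{lem:rooted}
Let $F$ be a rooted tree of height at most $\ell$ in which each vertex has at most $d$ children. Let $G$ be a connected $T^+$-minor-free graph, let $S\subseteq V(G)$, and let $r$ be a vertex at which no $S$-rooted $F$-model starts. Then $(G,S)$ has a $2\ell$-decomposition.
\end{lemma}

\begin{proof}
We use induction on $\ell$. If $F$ has one vertex, then $S=\emptyset$, as otherwise $V(G)$ would be a forbidden model. In this case take $W=\emptyset$ and one empty bag. Otherwise, let $F_1,\dots,F_p$ be the subtrees rooted at the children of the root, so $1\leq p\leq d$. Let $\cB$ be the family of connected sets $B$ such that $G[B]$ has an $S$-rooted $F_j$-model starting at $v$, for every $j$ and every $v\in B$. Every member of $\cB$ meets $S$.

Let $U$ be a connected set containing $r$. If $\cB_U$ had pairwise disjoint members $B_0,\dots,B_d$, we could take an $S$-rooted $F_j$-model starting in $N(U)$ inside $B_j$ for $j=1,\dots,p$, and use $U\cup B_0$ for the root. This would be an $S$-rooted $F$-model starting at $r$. Hence, by Lemma~\ref{lem:hit-apex}, we can hit $\cB_U$ with at most $td$ vertices, and Lemma~\ref{lem:layers} provides sets $X_0,D_1,X_1,\dots,D_m,X_m$.

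For each component $B$ of each $G[D_i]$, we have $B\notin\cB$, so induction gives a $(2\ell-2)$-decomposition of $(G[B],S\cap B)$, on a set $W_B$ say. Let $W$ be the union of all the sets $X_i$ and $W_B$. Assemble a partition of $W$ and a path-decomposition of its quotient exactly as in the last paragraph of the proof of Lemma~\ref{lem:tree}; the bags have size at most $2\ell$. A component $L$ of $G-W$ is a component of $G[B]-W_B$ for some component $B$ of some $G[D_i]$. Its neighbors in $B$ are covered by one of the bags for $B$. Its other neighbors lie in $X_{i-1}$ and $X_i$, which were added to that bag.
\end{proof}

It remains to glue such decompositions together. We do this as in~\cite{CJR}, including the minimality argument that was adapted there from~\cite{HLMR}.

\begin{lemma}\label{lem:glue}
Let $G$ be a connected $T^+$-minor-free graph, and let $C$ be a connected set whose complement $\overline C:=V(G)\setminus C$ is also connected. Let $\cQ$ be a family of at most $2h$ pairwise disjoint nonempty subsets of $\overline C$ that covers $N(C)$. Then $C$ has a partition $\cP$ of width at most $td$ such that $G[C\cup\bigcup\cQ]/(\cP\cup\cQ)$ has a tree-decomposition with bags of size at most $4h$, one of which includes $\cQ$.
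\end{lemma}

\begin{proof}
We use induction on $|C|$. Let $S:=N(\overline C)$, a nonempty subset of $C$. An $S$-rooted $T$-model in $G[C]$ would form a $T^+$-model together with $\overline C$. So, by Lemma~\ref{lem:rooted}, there is a $2h$-decomposition of $(G[C],S)$. Choose one whose set $W$ is minimal, and let $\cP_0$ be its partition. Let $L$ be a component of $G[C\setminus W]$. As $L$ avoids $S$, we have $N(L)\subseteq W$, and some bag $\cQ_L$ covers $N(L)$.

We claim that $G-L$ is connected. One component of $G-L$ contains $\overline C\cup S$; let $L^+$ be the union of $L$ and all the other components. Then $L^+$ is a connected subset of $C\setminus S$ with $N(L^+)\subseteq N(L)$. Put $W':=W\setminus L^+$. Then $L^+$ is a component of $G[C\setminus W']$, and all the others are components of $G[C\setminus W]$. Thus, restricting the parts to $W'$ and discarding those that become empty gives another $2h$-decomposition of $(G[C],S)$. By minimality $W'=W$, so $L^+=L$, as claimed.

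Since $|L|<|C|$, induction applies to $L$ and $\cQ_L$. It gives a partition $\cP_L$ of $L$ and a tree-decomposition with a bag including $\cQ_L$. Let $\cP$ be the union of $\cP_0$ and all the $\cP_L$. Add $\cQ$ to every bag of the path-decomposition of $G[W]/\cP_0$. For each $L$, attach its tree-decomposition by an edge between the bag including $\cQ_L$ and the bag $\cQ_L\cup\cQ$ of the path. The only parts that the decomposition for $L$ shares with the rest are those of $\cQ_L$, and they appear at both ends of this edge. Edges of the quotient with an end in $\cP_L$ lie in a bag for $L$, and all other edges lie in a bag of the path. We have therefore built a tree-decomposition, and its bags have size at most $4h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apex}]
We may assume that the $T^+$-minor-free graph $G$ is connected and has at least two vertices. Let $u$ be a leaf of a spanning tree of $G$. Apply Lemma~\ref{lem:glue} with $C=V(G)\setminus\{u\}$ and $\cQ=\{\{u\}\}$, and take $H:=G/(\cP\cup\cQ)$.
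\end{proof}

\section{Open questions}\label{sec:open}

The first two questions below come from~\cite{CJR}, and the third is suggested by~\cite{DLW}.
\begin{enumerate}
\item The clique size in Theorem~\ref{thm:tree} must be $\Omega(t/h)$, as the graph $K_{t-1}$ shows. Where between this and $t-2$ does the truth lie?
\item Does Theorem~\ref{thm:apex} hold with clique size $O(t)$? The factor $d$ enters our proof because Lemma~\ref{lem:hit-apex} pays $t$ vertices for each subtree, whereas Lemma~\ref{lem:hit-tree} pays only the size of that subtree.
\item Can one have $\tw(H)\leq 2h$ in Theorem~\ref{thm:apex} with a clique size polynomial in $t$?
\end{enumerate}

\end{document}
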